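\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nbar}{\Z_{\geq0}\cup\{\infty\}}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Omitted values and degrees of Ahlfors functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ahlfors function is the extremal function for the Schwarz lemma on a general domain. Havinson and Fisher proved that the values it omits form a set of analytic capacity zero. We prove the converse: every relatively closed subset of the unit disk that avoids the origin and has analytic capacity zero is the omitted set for some maximal plane domain. More generally, we determine all valence functions of Ahlfors functions on such domains. We also show that every degree $d\geq2$ allowed by Ahlfors' inequalities occurs on bordered Riemann surfaces of each topological type.
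\end{abstract}

\maketitle

\section{Introduction}

Ahlfors~\cite{Ahl47,Ahl50} extended the Schwarz lemma to multiply connected domains and to bordered Riemann surfaces. Among the holomorphic maps to the unit disk $\D$, the one with the largest derivative at a given point is called the Ahlfors function. On a surface of genus $p$ with $r$ boundary curves, it is a branched covering of $\D$ whose degree $d$ satisfies
\begin{equation}\label{eq:ahlfors_bounds}
r\leq d\leq 2p+r.
\end{equation}
On an arbitrary plane domain it need not be onto, but Havinson~\cite{Hav} and Fisher~\cite{Fis72} proved that the omitted values form a set of analytic capacity zero.

In this paper, we show that both of these theorems are sharp in the strongest sense: everything that they permit does occur, apart from degree one in positive genus. For omitted values, some care is needed to pose the problem. If $A\subset\D\setminus\{0\}$ has analytic capacity zero, then the Ahlfors function of $\D\setminus A$ is the identity, and it omits $A$ only because we have left out points to which all bounded holomorphic functions extend. One therefore asks which sets can be omitted on a \emph{maximal} domain, where there are no such points.

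This question has been approached through a sequence of examples. R\"oding~\cite{Rod} found a maximal domain whose Ahlfors function omits two values. Minda~\cite{Min} obtained a large class of discrete omitted sets, and Yamada~\cite{Yam83} a large class of omitted sets of logarithmic capacity zero; see also~\cite{Yam92}. To our knowledge, no omitted set of positive logarithmic capacity was known. The gap between the examples and the theorem of Havinson and Fisher is wide, since sets of logarithmic capacity zero have Hausdorff dimension zero, whereas sets of analytic capacity zero may have positive length.

Our constructions use two degenerations of a bordered surface, or equivalently of its double. In the first, a boundary circle shrinks to a point. Near this limit the Ahlfors function has an extra sheet, concentrated around the small circle, and is almost unchanged elsewhere. We repeat this operation at a rapidly decreasing sequence of scales, keeping only those parts of the sheets that we want. In the second degeneration, a handle is pinched to a node. Here extremality is certified by a differential that is positive on the boundary, and the same positivity makes the obstruction to opening the node vanish.

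\subsection{Main results}

Following Rudin~\cite{Rud}, a proper subdomain $\Omega$ of the Riemann sphere is \emph{maximal} if, for each $\zeta\in\partial\Omega$, some bounded holomorphic function on $\Omega$ does not extend holomorphically to a neighborhood of $\zeta$. A set has \emph{analytic capacity zero} if all of its compact subsets do.

\begin{theorem}\label{thm:omitted}
A set $A\subset\D$ is the set of values omitted by an Ahlfors function of a maximal domain if and only if $A$ is closed in $\D$, $0\notin A$, and $A$ has analytic capacity zero.
\end{theorem}

We deduce this from a description of the whole value distribution. The \emph{valence function} of a holomorphic map $f:\Omega\to\D$ assigns to $w\in\D$ the number of solutions of $f=w$, counted with multiplicity.

\begin{theorem}[cf.~Theorem~\ref{thm:realization}]\label{thm:valence}
A function $\nu:\D\to\Nbar$ is the valence function of an Ahlfors function of a maximal domain if and only if one of the following holds:
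\begin{enumerate}
\item $\nu$ is a finite positive constant.
\item $\nu(0)\geq1$, and for every integer $k\geq1$ the set $\{\nu<k\}$ is closed in $\D$ and has analytic capacity zero.
\end{enumerate}
\end{theorem}

The new content of these theorems is the existence of the domains. The necessity of the conditions goes back to Havinson~\cite{Hav}; see also Fisher~\cite{Fis72} and Gamelin~\cite{Gam}.

For bordered surfaces, we prove the following converse to~\eqref{eq:ahlfors_bounds}.

\begin{theorem}[cf.~Theorem~\ref{thm:degrees}]\label{thm:degrees_intro}
Let $p\geq1$, $r\geq1$ and $\max\{r,2\}\leq d\leq 2p+r$. Then there is a compact bordered Riemann surface of genus $p$ with $r$ boundary curves that has an Ahlfors function of degree $d$.
\end{theorem}

Yamada~\cite{Yam78} showed that the degree $2p+r$ is attained when the double of the surface is hyperelliptic, and this case was studied further by Gouma~\cite{Gou} and Yamada~\cite{Yam01}. For $p\geq1$ such surfaces have $r\leq2$, and their Ahlfors functions have degree $2$ or $2p+r$. Gabard's survey~\cite{Gab12} discusses the problem at length. It should be distinguished from that of finding the least degree of an arbitrary proper map to $\D$, which is at most $p+r$ by Gabard~\cite{Gab06} and whose possible values were found by Coppens~\cite{Cop}. In Theorem~\ref{thm:degrees_intro} the surface depends on $d$; we do not determine which sets of degrees occur on a single surface.

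\subsection{Organization of the paper}

Section~\ref{sec:background} collects the facts that we use about Ahlfors functions and removable sets. Section~\ref{sec:necessity} gives a proof of the necessary conditions in Theorem~\ref{thm:valence}. In Section~\ref{sec:construction}, we construct domains with prescribed valence and prove Theorems~\ref{thm:omitted} and~\ref{thm:valence}. In Section~\ref{sec:degrees}, we follow positive differentials through the two degenerations and prove Theorem~\ref{thm:degrees_intro}.

\section{Ahlfors functions and removable sets}\label{sec:background}

\subsection{The Ahlfors function}

Let $R$ be a Riemann surface with a basepoint $a$ and a fixed local coordinate at $a$. Set
\[
c(R):=\sup\{|h'(a)| : h \text{ is holomorphic on $R$ and } |h|\leq1\}.
\]
If $a\in R'\subset R$, then $c(R')\geq c(R)$. Suppose that $R$ is either a plane domain carrying a nonconstant bounded holomorphic function, or the interior of a compact bordered surface. Then $c(R)>0$, and there is a unique holomorphic $f_R:R\to\D$ with $f_R'(a)=c(R)$; see~\cite{Ahl50,Hav,Fis69}. This is the \emph{Ahlfors function}. It has a simple zero at $a$, and a change of local coordinate multiplies it by a unimodular constant.

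\subsection{Positive differentials}

Let $\overline R$ be a compact bordered surface of genus $p$ with $r$ boundary curves. Its double $X$ has genus $g:=2p+r-1$. We write $z^*$ for the mirror image of $z\in X$.

A \emph{positive differential} is a meromorphic $1$-form $\omega$ on $\overline R$ whose only pole is a simple pole at $a$ with residue $1$, and such that $\omega/\im\geq0$ along the oriented boundary. Thus, $\omega/2\pi\im$ is a probability measure on $\partial R$. We call $\omega$ \emph{strictly positive} if it has no zero on $\partial R$. By reflection, $\omega$ extends to $X$ with simple poles at $a$ and $a^*$, so
\begin{equation}\label{eq:zero_count}
2\,\#\{\text{zeros of $\omega$ in $R$}\}+\#\{\text{zeros of $\omega$ on $\partial R$}\}=2g.
\end{equation}
Zeros are always counted with multiplicity.

A proper holomorphic map $f:R\to\D$ also extends to $X$ by reflection. If $f$ has a simple zero at $a$, we say that a positive differential $\omega$ is \emph{dual} to $f$ if $\omega/f$ is holomorphic on $\overline R\setminus\{a\}$. For plane domains, this duality is due to Garabedian~\cite{Gara}.

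\begin{theorem}[Ahlfors~\cite{Ahl47,Ahl50}]\label{thm:ahlfors}
The map $f_R:R\to\D$ is proper, its degree satisfies~\eqref{eq:ahlfors_bounds}, and it has a dual differential. In particular, its degree is $r$ when $p=0$.
\end{theorem}

Conversely, if a proper map $f$ has a dual differential $\omega$, then
\begin{equation}\label{eq:certificate}
\left|\frac{f_R'(a)}{f'(a)}\right|=\left|\frac1{2\pi\im}\int_{\partial R}\frac{f_R}{f}\,\omega\right|\leq1.
\end{equation}
By uniqueness, $f$ is then a unimodular multiple of $f_R$.

\subsection{Removable sets}

The \emph{analytic capacity} $\gamma(K)$ of a compact set $K\subset\C$ is the supremum of $\lim_{z\to\infty}|zh(z)|$ over holomorphic functions $h$ on $\widehat\C\setminus K$ with $|h|\leq1$ and $h(\infty)=0$.

A closed subset $Z$ of a Riemann surface $R$ is \emph{removable} if it is nowhere dense and, for every open $U\subset R$, each bounded holomorphic function on $U\setminus Z$ extends holomorphically to $U$. A relatively closed subset of a plane domain is removable if and only if it has analytic capacity zero, and in that case it is totally disconnected; see~\cite[Chapter~I]{Gar72}.

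The following properties are immediate from the definition. Removability is local and passes to closed subsets, and closed discrete sets are removable. If $Z$ is removable, then $R\setminus Z$ is connected. If, in addition, $Z'$ is closed and $Z'\setminus Z$ is removable in $R\setminus Z$, then $Z\cup Z'$ is removable. Since critical points are discrete, the preimage of a removable set under a nonconstant holomorphic map is removable.

\begin{example}\label{ex:cantor}
Start with a closed square in $\D\setminus\{0\}$, replace it by the four corner squares of one quarter the side length, and iterate. The resulting Cantor set $\mathcal K$ has positive length, and hence positive logarithmic capacity. It is nevertheless removable~\cite{Gar70}.
\end{example}

\begin{lemma}\label{lem:exhaustion}
Let $R$ have Ahlfors function $f_R$, let $Z\subset R\setminus\{a\}$ be removable, and let $U_1\subset U_2\subset\cdots$ be domains containing $a$ with union $R\setminus Z$. If $h_n:U_n\to\D$ is holomorphic and $h_n'(a)=c(U_n)$, then $h_n\to f_R$ locally uniformly on $R\setminus Z$. In particular, $c(U_n)\to c(R)$.
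\end{lemma}

\begin{proof}
The $h_n$ form a normal family. Any limit $h$ extends to $R$, and satisfies $|h|\leq1$ and $h'(a)\geq c(R)$. Hence, $h=f_R$.
\end{proof}

\subsection{Counting preimages}

Let $n_h(P,w)$ denote the number of solutions of $h=w$ in a set $P$, counted with multiplicity. For nonconstant $h$, Hurwitz's theorem shows that $n_h(P,\cdot)$ is upper semicontinuous when $P$ is compact and lower semicontinuous when $P$ is open.

\begin{lemma}\label{lem:stability}
Let $f:\Omega\to\D$ be a nonconstant holomorphic map on a domain $\Omega\subset\C$.
\begin{enumerate}
\item Let $P\subset\Omega$ be compact, and let $u:\D\to\Nbar$ be lower semicontinuous with $n_f(P,\cdot)\leq u$. Then $n_f(N,\cdot)\leq u$ for some compact neighborhood $N$ of $P$. If holomorphic functions $f_i$ converge to $f$ uniformly near $P$, then $n_{f_i}(P,\cdot)\leq u$ for all large $i$.
\item Let $V\subset\Omega$ be open and $L\subset\D$ compact, and suppose that $n_f(V,\cdot)\geq k$ on $L$. Then there is $\eps>0$ such that $n_h(V,\cdot)\geq k$ on $L$ for every holomorphic $h$ on $V$ with $|h-f|\leq\eps$.
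\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $P_i$ be the closed $1/i$-neighborhood of $P$. Both assertions follow once we show that $n_{f_i}(P_i,\cdot)\leq u$ for large $i$. Otherwise, along a subsequence, there are $w_i$ with $n_{f_i}(P_i,w_i)>u(w_i)$. Since $w_i\in f_i(P_i)$, we may assume that $w_i\to w\in f(P)$. For large $i$, Hurwitz's theorem and the lower semicontinuity of $u$ give
\[
n_{f_i}(P_i,w_i)\leq n_f(P,w)\leq u(w_i),
\]
a contradiction. If (2) failed, there would be $h_i\to f$ and $w_i\to w\in L$ with $n_{h_i}(V,w_i)<k\leq n_f(V,w)$, again contradicting Hurwitz's theorem.
\end{proof}

\section{Restrictions on the valence}\label{sec:necessity}

We include a proof of the necessary conditions in the form in which we have stated them. It is based on a Hahn--Banach extension of the extremal functional, a standard device in this subject; compare~\cite{Fis72,Gam}.

Let $f$ be the Ahlfors function of a plane domain $\Omega$ at $a$, and let $\nu$ be its valence function. After a M\"obius transformation, $\Omega\subset\C$. Write $c:=c(\Omega)$ and
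\[
A_k:=\{w\in\D : \nu(w)<k\},\qquad k\geq0.
\]
These sets are closed in $\D$, and $A_0=\varnothing$.

\subsection{An annihilating functional}

Extend the functional $\varphi\mapsto\varphi'(a)$ from $H^\infty(\Omega)$ to a functional $\tau$ of the same norm $c$ on the space of all bounded functions on $\Omega$. If a bounded function $u$ vanishes on $\{|f|>\rho\}$ for some $\rho<1$, then $\|f+su\|_\infty\leq1$ for all small $s\in\C$. Thus $|c+s\tau(u)|\leq c$ for these $s$, and so $\tau(u)=0$. Consequently, $\tau(u)$ is defined whenever $u$ is bounded on some set $\{|f|>\rho\}$, and $|\tau(u)|\leq c\sup_{|f|>\rho}|u|$.

The functional $\tau_0(u):=\tau(f^2u)$ annihilates $H^\infty(\Omega)$. With $z$ denoting the coordinate function, define
\[
\sigma(\zeta):=\tau_0\left(\frac1{z-\zeta}\right),\qquad
T_\varphi(w):=\tau_0\left(\frac{\varphi}{f-w}\right),\qquad \varphi\in H^\infty(\Omega).
\]
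These functions are holomorphic on $\Omega$ and $\D$ respectively, and $\sigma(a)=c^2\neq0$. Since $(\varphi-\varphi(\zeta))/(z-\zeta)$ belongs to $H^\infty(\Omega)$, we have
\begin{equation}\label{eq:reproduce}
\tau_0\left(\frac{\varphi}{z-\zeta}\right)=\varphi(\zeta)\sigma(\zeta).
\end{equation}

\begin{lemma}\label{lem:no_other_sheets}
Let $\Delta\Subset\D$ be a disk, and let $s_1,\dots,s_j:\Delta\to\Omega$ be inverse branches of $f$ with disjoint images, where $j\geq0$. Suppose that $f^{-1}(K)=\bigcup_i s_i(K)$ for a compact set $K\subset\Delta$ with $\gamma(K)>0$. Then $f^{-1}(\Delta)=\bigcup_i s_i(\Delta)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Delta$ be a circle enclosing $K$, and let $h$ be bounded and holomorphic on $\widehat\C\setminus K$ with $h(\infty)=0$. For $z$ outside $s_i(\Gamma)$, set
\[
h_i(z):=\frac1{2\pi\im}\int_{s_i(\Gamma)}\frac{h(f(\zeta))}{z-\zeta}\,d\zeta.
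\]
By Cauchy's formula, $h_i$ continues to a bounded holomorphic function off $s_i(K)$, and $h\circ f-h_i$ extends holomorphically across $s_i(K)$. Hence, $h\circ f-\sum_ih_i$ extends to an element of $H^\infty(\Omega)$. Multiply it by $\varphi\in H^\infty(\Omega)$ and apply $\tau_0$. Cauchy's formula for $h$ and~\eqref{eq:reproduce} give
\[
\int_\Gamma h(w)S_\varphi(w)\,dw=0,\qquad\text{where}\quad
S_\varphi:=T_\varphi-\sum_{i=1}^j(\varphi\circ s_i)(\sigma\circ s_i)s_i'.
\]
We may replace $h$ by $w^nh$ minus its polynomial part at infinity. Therefore, $\int_\Gamma w^nhS_\varphi\,dw=0$ for all $n\geq0$, and $hS_\varphi$ continues holomorphically from $\Gamma$ to its interior. If $S_\varphi\not\equiv0$, then every such $h$ agrees near infinity with a rational function whose poles are bounded by the zeros of $S_\varphi$ inside $\Gamma$. These rational functions form a finite-dimensional space. But $\gamma(K)>0$, so some $h$ has a simple zero at infinity, and its powers are linearly independent. Thus, $S_\varphi\equiv0$ for every $\varphi$.

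Each $s_i(\Delta)$ is a component of $f^{-1}(\Delta)$. If there were another component, it would contain a point $\zeta$ with $\sigma(\zeta)\neq0$. Take $w=f(\zeta)$ and $\varphi=(f-w)/(z-\zeta)$. Then $\varphi(s_i(w))=0$ for all $i$, so $S_\varphi(w)=T_\varphi(w)=\sigma(\zeta)\neq0$, a contradiction.
\end{proof}

\subsection{Sublevel sets of the valence}

\begin{proposition}\label{prop:dichotomy}
Each $A_k$ is either removable or equal to $\D$.
\end{proposition}

\begin{proof}
Let $k$ be minimal such that $A_k$ is not removable, and let $j:=k-1$. It suffices to show that $A_k=\D$. Let $B$ be the boundary of $A_k$ in $\D$, and let $w\in B\setminus A_j$, so that $\nu(w)=j$.

Every $w'\neq w$ sufficiently close to $w$ has $j$ simple preimages near $f^{-1}(w)$, and it has no others if $w'\in A_k$. Hence, the critical values of $f$ in $B\setminus A_j$ form a closed discrete subset of $\D\setminus A_j$. If $w$ is not a critical value, choose a small disk $\Delta$ about $w$ carrying $j$ inverse branches with disjoint images. Were $B\cap\Delta$ not removable, Lemma~\ref{lem:no_other_sheets} would give $\Delta\subset A_k$, contrary to $w\in B$.

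Therefore, $B\setminus A_j$ is removable in $\D\setminus A_j$. As $A_j$ is removable, so is $B$. The connected set $\D\setminus B$ is the disjoint union of the open sets $\inte A_k$ and $\D\setminus A_k$. The first is nonempty because $A_k\neq B$, so the second is empty.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\Omega$ is maximal and $\nu$ is bounded, then $\nu$ is constant.
\end{proposition}

\begin{proof}
Let $m:=\max\nu$. By Proposition~\ref{prop:dichotomy}, $A_m$ is removable. The function $\varphi:=f/(z-a)$ is bounded, so the coefficients of
\[
\Pi(w,y):=\prod_{f(z)=w}(y-\varphi(z)),\qquad w\in\D\setminus A_m,
\]
extend holomorphically to $\D$. The pair $(f,\varphi)$ separates the points where $f\neq0$. Hence, the normalization $Y$ of $\{\Pi=0\}$ is an $m$-sheeted branched covering of $\D$, and $(f,\varphi)$ lifts to an embedding $\Omega\to Y$. The complement of its image lies over $A_m$, and so is removable. The meromorphic function $z=a+w/y$ on $Y$ is an open map that is injective on the dense open set $\Omega$, so it is injective. Thus, $Y$ is a domain in the sphere to which all of $H^\infty(\Omega)$ extends. Maximality gives $Y=\Omega$ and $\nu\equiv m$.
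\end{proof}

\section{Maximal domains with prescribed valence}\label{sec:construction}

Throughout this section, $\nu:\D\to\Nbar$ is a function such that $\nu(0)\geq1$ and every set $A_k:=\{\nu<k\}$ is closed in $\D$ and removable. In particular, $\nu$ is lower semicontinuous. The basepoint is $a=0$.

\subsection{Admissible pairs}

By a \emph{circle domain} we mean the complement in $\D$ of finitely many disjoint closed disks contained in $\D\setminus\{0\}$. Suppose that we remove from a circle domain $\Omega$ further disks of a small radius, centered at distinct points $z_1,\dots,z_s\in\Omega\setminus\{0\}$. By Theorem~\ref{thm:ahlfors}, the degree of the Ahlfors function increases by exactly $s$. By Lemma~\ref{lem:exhaustion}, as the radius tends to zero, the new Ahlfors function converges to $f_\Omega$ locally uniformly away from the $z_i$.

A pair $(\Omega,P)$ is \emph{admissible} if $\Omega$ is a circle domain, $P\subset\Omega$ is a compact set containing $0$, and
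\[
n_{f_\Omega}(P,w)\leq\nu(w)\qquad\text{for all }w\in\D.
\]
The set $P$ is the part of $\Omega$ that will survive in the final domain. An \emph{$\eps$-extension} of $(\Omega,P)$ is an admissible pair $(\Omega',P')$ such that
\[
\Omega'\subset\Omega,\qquad P\subset P',\qquad |f_{\Omega'}-f_\Omega|<\eps\ \text{ on }P.
\]

\subsection{Adding a sheet}

The first kind of extension increases the number of preimages over a given compact set, without exceeding $\nu$ anywhere.

\begin{lemma}\label{lem:sheet}
Let $(\Omega,P)$ be admissible, let $k\geq0$, and let $L\subset\D\setminus A_k$ be compact. For every $\eps>0$, there is an $\eps$-extension $(\Omega',P')$ with $n_{f_{\Omega'}}(\inte P',\cdot)\geq k$ on $L$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Since $A_{k-1}\subset A_k$, after passing to an $\eps/2$-extension and halving $\eps$ we may assume that $f:=f_\Omega$ satisfies $n_f(\inte P,\cdot)\geq k-1$ on $L$. Let $m$ be the degree of $f$, and let $Z:=f^{-1}(A_{m+1})$.

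We first thicken $P$ so that its boundary avoids $Z$. By Lemma~\ref{lem:stability}, $(\Omega,N)$ is admissible for some compact neighborhood $N$ of $P$. The set $Z\cap N$ is compact and totally disconnected, so it has a relatively open and closed subset $Z_1$ with $Z\cap P\subset Z_1\subset\inte N$. Let $V$ be an open neighborhood of $P\cup Z_1$ whose closure lies in $\inte N$ and misses $(Z\cap N)\setminus Z_1$. Then $(\Omega,\overline V)$ is admissible and $\partial V\cap Z=\varnothing$. Thus,
\begin{equation}\label{eq:clopen}
n_f(V,w)=n_f(\overline V,w)\qquad\text{for }w\in A_{m+1}.
\end{equation}
Consider the sets
\[
S:=\{w\in L: n_f(V,w)\leq k-1\},\qquad
E:=A_k\cup\{w\in A_{m+1}: n_f(\overline V,w)\geq k\}.
\]
The first is compact, the second is closed in $\D$, and they are disjoint by~\eqref{eq:clopen}. Choose an open set $W$ with $S\subset W\Subset\D\setminus E$. Choose $\rho<1$ such that $\overline W\cup f(\overline V)\subset\{|w|<\rho\}$ and $f$ has no critical value of modulus $\rho$.

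Let $\Omega'$ be obtained from $\Omega$ by removing a small disk centered at a point where $|f|>\rho$. Then $F:=f_{\Omega'}$ is proper of degree $m+1$. If the disk is small enough, then $|F-f|<\eps$ on $P$, and:
\begin{enumerate}
\item[(a)] $n_F(\overline V,\cdot)\leq\nu$ on $\D$, and $n_F(\overline V,\cdot)\leq k-1$ on $\overline W\cap A_{m+1}$.
\item[(b)] $n_F(V,\cdot)\geq k-1$ on $L$, and $n_F(V,\cdot)\geq k$ on $L\setminus W$.
\item[(c)] For $w\in\overline W$, the equation $F=w$ has exactly $m$ solutions in $\{|f|<\rho\}$ and none on $\{|f|=\rho\}$.
\end{enumerate}
Indeed, all three statements hold for $f$. Statements (a) and (b) pass to $F$ by Lemma~\ref{lem:stability}, and (c) by Rouch\'e's theorem. For the second part of (a), we take $u$ equal to $k-1$ on $\overline W\cap A_{m+1}$ and to $\infty$ elsewhere.

By (c), the compact set
\[
Q:=\{z\in\Omega': F(z)\in\overline W,\ |f(z)|\geq\rho\}
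\]
contains exactly one preimage of each $w\in\overline W$. This preimage lies in $\inte Q$ when $w\in W$. Put $P':=\overline V\sqcup Q$. By (b), we have $n_F(\inte P',\cdot)\geq k$ on $L$.

It remains to check that $n_F(P',w)\leq\nu(w)$. For $w\notin\overline W$, this is (a). For $w\in\overline W\setminus A_{m+1}$, we have $n_F(P',w)\leq m+1\leq\nu(w)$. For $w\in\overline W\cap A_{m+1}$, statement (a) gives $n_F(P',w)\leq k$, and $k\leq\nu(w)$ because $w\notin A_k$.
\end{proof}

\subsection{Discarding the excess preimages}

The second kind of extension enlarges $P$ to a connected set that nearly determines the extremal problem, and puts holes densely in the remainder.

\begin{lemma}\label{lem:discard}
Let $(\Omega,P)$ be admissible and let $\eps>0$. There is an $\eps$-extension $(\Omega',\overline U)$, where $U$ is a domain containing $P$, such that $c(U)\leq c(\Omega')+\eps$ and every point of $\C\setminus U$ is within distance $\eps$ of $\C\setminus\overline{\Omega'}$.
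\end{lemma}

\begin{proof}
Let $f:=f_\Omega$ have degree $m$, and let $N$ be a compact neighborhood of $P$ with $(\Omega,N)$ admissible. The set
\[
Z:=f^{-1}(A_m)\setminus\inte N
\]
is removable in $\Omega$ and disjoint from $P$. Moreover, $n_f(\Omega\setminus Z,\cdot)\leq\nu$. Indeed, if $w\in A_m$, then all preimages of $w$ in $\Omega\setminus Z$ lie in $N$, while if $w\notin A_m$, then $\nu(w)\geq m$.

Exhaust the domain $\Omega\setminus Z$ by relatively compact subdomains. By Lemma~\ref{lem:exhaustion}, there is a domain $U$ with $P\subset U\Subset\Omega\setminus Z$ and $c(U)\leq c(\Omega)+\eps$. The pair $(\Omega,\overline U)$ is admissible. Replacing $U$ by $\inte\overline U$, we may assume that $\Omega\setminus\overline U$ is dense in $\Omega\setminus U$.

Choose finitely many points of $\Omega\setminus\overline U$ such that every point of $\Omega\setminus U$ is within $\eps$ of one of them. Remove small disks centered at these points to obtain $\Omega'$. If the disks are small enough, then $(\Omega',\overline U)$ is an $\eps$-extension by Lemma~\ref{lem:stability}. The distance condition holds by construction, and $c(\Omega)\leq c(\Omega')$.
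\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:realization}
There is a domain $\Omega\subset\D$ containing $0$ whose Ahlfors function has valence function $\nu$, and such that $\Omega=\inte\overline\Omega$. This domain is maximal.
\end{theorem}

\begin{proof}
Enumerate as $(k_n,L_n)_{n\geq1}$ all pairs $(k,L)$, where $k\geq1$ and $L\subset\D\setminus A_k$ is a closed disk with rational center and radius. Since $\nu(0)\geq1$, the pair $(\Omega_0,P_0):=(\D,\{0\})$ is admissible. Set $\eps_0:=1$.

Given $(\Omega_{n-1},P_{n-1})$ and $\eps_{n-1}$, apply Lemma~\ref{lem:sheet} to $(k_n,L_n)$ and then apply Lemma~\ref{lem:discard}. We take both tolerances less than $\eps_{n-1}/2$, and the second so small that the lower bound from the first step persists, as we may by Lemma~\ref{lem:stability}(2). This gives an $\eps_{n-1}$-extension $(\Omega_n,P_n)$, with $P_n=\overline{U_n}$ for a domain $U_n\supset P_{n-1}$. Writing $f_n:=f_{\Omega_n}$, we have:
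\begin{enumerate}
\item[(i)] $n_{f_n}(U_n,\cdot)\geq k_n$ on $L_n$.
\item[(ii)] $c(U_n)\leq c(\Omega_n)+\eps_{n-1}$.
\item[(iii)] Every point of $\C\setminus U_n$ is within $\eps_{n-1}$ of $\C\setminus\overline{\Omega_n}$.
\end{enumerate}
Choose $0<\eps_n\leq\eps_{n-1}/2$ so that (i) holds with $f_n$ replaced by any holomorphic function within $2\eps_n$ of $f_n$ on $U_n$.

Let $\Omega:=\bigcup_nU_n$. This is a domain contained in every $\Omega_n$. The functions $f_n$ converge locally uniformly on $\Omega$ to a holomorphic function $f$, with $|f|\leq1$ and $|f-f_n|\leq2\eps_n$ on $U_n$. By (ii),
\[
f_n'(0)=c(\Omega_n)\leq c(\Omega)\leq c(U_n)\leq f_n'(0)+\eps_{n-1}.
\]
Hence, $f'(0)=c(\Omega)$, and $f$ is the Ahlfors function of $\Omega$.

Let $w\in\D$ and $k\geq1$. If $\nu(w)\geq k$, then $w\in L_n$ and $k=k_n$ for some $n$, so $n_f(\Omega,w)\geq k$ by the choice of $\eps_n$. Conversely, suppose that $n_f(\Omega,w)\geq k$. Then $n_f(U_n,w)\geq k$ for some $n$. For large $j$, Hurwitz's theorem and admissibility give
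\[
k\leq n_{f_j}(U_n,w)\leq n_{f_j}(P_j,w)\leq\nu(w).
\]
Therefore, the valence function of $f$ is $\nu$.

Finally, let $\zeta\in\partial\Omega$. By (iii), there are distinct points $b_j\notin\overline\Omega$ converging to $\zeta$. This shows that $\Omega=\inte\overline\Omega$. The function
\[
h(z):=\sum_{j\geq1}2^{-j}\,\frac{\operatorname{dist}(b_j,\Omega)}{z-b_j}
\]
is meromorphic on $\C\setminus\{\zeta\}$, has a pole at each $b_j$, and satisfies $|h|\leq1$ on $\Omega$. A holomorphic extension of $h|_\Omega$ to a disk about $\zeta$ would agree with $h$ on the punctured disk, which is impossible. Thus, $\Omega$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:omitted} and~\ref{thm:valence}]
Consider the valence function of an Ahlfors function of a maximal domain. It is positive at $0$. If it is bounded, then it is constant by Proposition~\ref{prop:bounded}. If it is unbounded, then no $A_k$ equals $\D$, so every $A_k$ is removable by Proposition~\ref{prop:dichotomy}. Conversely, the constant $m$ is realized by a circle domain with $m$ boundary circles, and the remaining functions are realized by Theorem~\ref{thm:realization}. This proves Theorem~\ref{thm:valence}.

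Since the omitted set is $A_1$, the conditions in Theorem~\ref{thm:omitted} are necessary. For their sufficiency, take $\nu=0$ on $A$ and $\nu=\infty$ on $\D\setminus A$.
\end{proof}

\begin{example}
We return to the Cantor set $\mathcal K$ of Example~\ref{ex:cantor}. There is a bounded maximal domain whose Ahlfors function omits $\mathcal K$ and takes every other value in $\D$ infinitely often. Thus, the omitted set can have positive length.

Other choices of $\nu$ give other phenomena. Taking $\nu(0)=1$ and $\nu=\infty$ elsewhere gives an Ahlfors function of infinite valence with a single zero. If $w_1,w_2,\dots$ is a dense sequence of distinct points of $\D$, then there is a maximal domain whose Ahlfors function takes each value $w_k$ exactly $k$ times.
\end{example}

\section{Degrees on bordered Riemann surfaces}\label{sec:degrees}

In this section, $R$ is the interior of a compact bordered surface. We call $(R,a)$ \emph{regular of type $(p,r,d)$} if $R$ has genus $p$ and $r$ boundary curves, $f_R$ has degree $d$, and $f_R$ has a strictly positive dual differential. We start from explicit examples, and then add holes and handles. The behavior of differentials under such degenerations is classical (see Fay~\cite[Chapter~III]{Fay}); the limits that we need are proved directly.

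\subsection{Cyclic covers of the disk}

\begin{lemma}\label{lem:base}
For every $e\geq1$, there is a regular pair of type $(\lfloor e/2\rfloor,1,e)$ whose Ahlfors function has only one dual differential.
\end{lemma}

\begin{proof}
For $e=2p+1$, we use the hyperelliptic example of~\cite{Yam78}. Let $B$ be a Blaschke product with $2p+1$ simple zeros, one of them at $0$, and let $R$ be the surface $y^2=B(x)$, $|x|<1$. It has genus $p$ and one boundary curve. Let $a$ be the point over $x=0$. The map $y$ is proper of degree $2p+1$, and the strictly positive differential $dx/(2x)$ vanishes at the $2p$ zeros of $y$ other than $a$. By~\eqref{eq:certificate}, $y$ is the Ahlfors function up to rotation. By~\eqref{eq:zero_count}, all dual differentials have the same divisor on the double, so there is only one.

For $e=2p$, let $k:=2p+1\geq3$, and let $R$ be the normalization of
\[
y^k=x\left(\frac{2x-1}{2-x}\right)^{k-2},\qquad |x|<1.
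\]
Since $k$ is coprime to $k-2$ and to $k-1$, the map $x$ is totally ramified at points $a$ and $q$ over $0$ and $1/2$, and the boundary is connected. By the Riemann--Hurwitz formula, the genus is $p$. The proper map $y$ has zero divisor $a+(k-2)q$, of degree $2p$. The strictly positive differential $\omega:=dx/(kx)$ has zero divisor $(k-1)q$ in $R$, so it is dual to $y$.

If $\omega'$ were a different dual differential, then $\omega'/\omega$ would be a nonconstant function on the double with at most simple poles at $q$ and $q^*$ and no other poles. The space of functions with such poles is invariant under the automorphism $y\mapsto\lambda y$, where $\lambda=e^{2\pi\im/k}$. Hence, it would contain a nonconstant eigenfunction $h$, necessarily of degree two. The eigenvalue is not $1$ because $h$ has a simple pole at $q$. So $h$ vanishes at the fixed points $a$ and $a^*$, and these zeros are simple. As $y$ and $1/y$ are local coordinates at $a$ and $a^*$, the eigenvalue equals both $\lambda$ and $\lambda^{-1}$. This is impossible for $k\geq3$.
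\end{proof}

\subsection{Adding holes}

\begin{proposition}\label{prop:holes}
Let $(R,a)$ be regular of type $(p,r,d)$, and suppose that $f:=f_R$ has a unique dual differential $\omega$. For every $s\geq1$, there is a regular pair of type $(p,r+s,d+s)$.
\end{proposition}

\begin{proof}
Choose disjoint coordinate disks $\{|v_i|\leq1\}\subset R$, $1\leq i\leq s$, containing no zero of $f$ or $\omega$, and let $z_i$ be their centers. Let $R_t$ be $R$ with the disks $\{|v_i|\leq t\}$ removed. Let $f_t$ be its Ahlfors function and $\omega_t$ any dual differential. By Lemma~\ref{lem:exhaustion}, $f_t\to f$ as $t\to0$. We claim that $\omega_t\to\omega$ locally uniformly away from $a$ and the $z_i$.

Let $\mu_t$ be the mass that $\omega_t/2\pi\im$ gives to the new circles. We have
\[
\frac{f'(a)}{f_t'(a)}=\int_{\partial R_t}\frac f{f_t}\,\frac{\omega_t}{2\pi\im}\leq\int_{\partial R_t}|f|\,\frac{\omega_t}{2\pi\im}.
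\]
The left side tends to $1$ and $|f(z_i)|<1$, so $\mu_t\to0$.

Extend $\omega_t$ across $\partial R$ by reflection. On the open Riemann surface $X^\circ:=X\setminus\bigcup_i\{z_i,z_i^*\}$, fix a differential $\theta$ with simple poles at $a$ and $a^*$ and no other zeros or poles. Let $M_t$ be the maximum of $|\omega_t/\theta|$ on the circles $|v_i|=1$ and their mirror images. Cauchy's formula gives
\begin{equation}\label{eq:cauchy_hole}
\left|\frac{\omega_t}{dv_i}\right|\leq CM_t+\frac{\mu_t}{|v_i|-t},\qquad t<|v_i|\leq\frac12,
\end{equation}
with $C$ independent of $t$. By symmetry and the maximum principle, the holomorphic functions $\omega_t/((1+M_t)\theta)$ are therefore bounded on each compact subset of $X^\circ$ as $t\to0$. If $M_t\to\infty$ along a sequence, they have a nonzero limit. This limit vanishes on $\partial R$ because $\int_{\partial R}|\omega_t|\leq2\pi$, a contradiction. Hence, $M_t$ is bounded. By~\eqref{eq:cauchy_hole}, any limit of the $\omega_t$ is holomorphic at the $z_i$. It is thus a positive differential, and it is dual to $f$ by Hurwitz's theorem. So it equals $\omega$, which proves the claim.

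We now count zeros for small $t$. Fix $\rho<1$ close to $1$. The total winding number of $f_t$ along $\{|f|=\rho\}$ is $d$. Its winding number along each new circle, oriented as part of $\partial R_t$, is at least $1$. Hence, $\deg f_t\geq d+s$. By~\eqref{eq:zero_count}, $\omega/f$ has $g-d+1$ zeros in $R$, so $\omega_t/f_t$ has at least as many in $R_t$. The number of zeros of $\omega_t$ in $R_t$ is therefore at least
\[
(\deg f_t-1)+(g-d+1)\geq g+s.
\]
The double of $R_t$ has genus $g+s$. Applying~\eqref{eq:zero_count} to $R_t$, we conclude that $\deg f_t=d+s$ and that $\omega_t$ has no zeros on the boundary.
\end{proof}

\subsection{Adding a handle}

\begin{proposition}\label{prop:handle}
If there is a regular pair of type $(p,r,d)$ with $d\geq2$, then there is one of type $(p+1,r,d)$.
\end{proposition}

We will join two sheets of the Ahlfors function along a short slit. This preserves the degree but may destroy extremality, which we restore by a small deformation.

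Let $(R,a)$ be the given pair, with Ahlfors function $f$ and strictly positive dual differential $\omega$. Write the zero divisor of $f$ as $a+Q$, where $Q=\sum_qm_q\,q$, and fix a local coordinate $v_q$ centered at each $q$. Consider the finite-dimensional real vector spaces
\begin{align*}
\mathcal T&:=\{h \text{ meromorphic on }\overline R : \text{the poles of $h$ are bounded by $Q$, and $h$ is real on $\partial R$}\},\\
\mathcal H&:=\{\eta \text{ a holomorphic $1$-form on }\overline R : \Re\eta=0\text{ along }\partial R\}.
\end{align*}
We will deform $f$ to $f(1+\im h)$ and $\omega$ to $\omega+\eta$. The first variation of the polar parts of $\omega/f$ along $Q$ is the real linear map
\[
\Lambda:\mathcal T\times\mathcal H\to\C^{d-1},\qquad
\Lambda(h,\eta):=\left(\res_q\frac{v_q^j\,(\eta-\im h\omega)}{f}\right)_{q,\ 0\leq j<m_q}.
\]

\begin{lemma}\label{lem:surjective}
The map $\Lambda$ is surjective.
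\end{lemma}

\begin{proof}
The composition of $\Lambda$ with a real linear functional on $\C^{d-1}$ has the form
\[
\ell(h,\eta)=\Im\sum_q\res_q\frac{P_q\,(\eta-\im h\omega)}{f},
\]
where $P_q$ is a polynomial in $v_q$ of degree less than $m_q$. Suppose that $\ell=0$. We must show that every $P_q$ vanishes.

Prescribe on $X$ the principal part of $P_q/f$ at each $q$, and its conjugate reflection at $q^*$. The sum of the residues of these principal parts against $\eta\in\mathcal H$ is $2\im\,\ell(0,\eta)=0$. Since $\mathcal H$ spans the holomorphic differentials on $X$ over $\C$, the residue criterion for the Mittag-Leffler problem gives a meromorphic function with exactly these principal parts. Averaging it with its conjugate reflection, we obtain $h\in\mathcal T$ such that $h-P_q/f$ is holomorphic at each $q$.

Let $\mu$ be the probability measure $\omega/2\pi\im$ on $\partial R$. The form $h\omega$ is holomorphic away from $a$, so $h(a)=\int h\,d\mu$. For the same reason, we may replace $P_q/f$ by $h$ in $\ell(h,0)$. The residue theorem now gives
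\[
0=-\ell(h,0)=\Re\sum_q\res_q(h^2\omega)=\int h^2\,d\mu-\left(\int h\,d\mu\right)^2.
\]
The right side is the variance of the real function $h$. Since $\omega$ is strictly positive, $h$ is constant. Hence, $P_q/f$ is holomorphic at $q$, and $P_q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:handle}]
Choose distinct points $z_1,z_2$ over a noncritical value $w_0\neq0$ of $f$. Let $N\subset X$ be the disjoint union of a thin neighborhood of $\partial R$ and small disks about $z_1$ and $z_2$, such that $\overline N$ contains no zero, pole or critical point of $f$.

We first construct the surfaces. For small $h\in\mathcal T$, the function $f_h:=f(1+\im h)$ is holomorphic on $R\cup N$. Set
\[
R_h:=\{z\in R\cup N:|f_h(z)|<1\}.
\]
This surface has the same topological type as $R$, and $f_h:R_h\to\D$ is proper of degree $d$ with a simple zero at $a$. Since $|f_h|^2=1+h^2$ on $\partial R$, the boundary $\partial R_h$ is within distance $O(\|h\|^2)$ of $\partial R$.

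For small $t>0$, cut $R_h$ along the two arcs near $z_1$ and $z_2$ that $f_h$ maps onto $[w_0-t,w_0+t]$, and reglue crosswise. Call the result $R_{h,t}$, and put $R_{h,0}:=R_h$. The map $f_h$ remains proper of degree $d$ on $R_{h,t}$ and acquires two simple critical points. Thus, for $t>0$, the surface $R_{h,t}$ has genus $p+1$ and $r$ boundary curves.

We next construct the differentials. For $\eta\in\mathcal H$, let $U_\eta$ be the harmonic function on $N$ with $dU_\eta=\Re(\omega+\eta)$ that vanishes on $\partial R\cup\{z_1,z_2\}$. Fix a smooth function $\chi$ with compact support in $N$ that equals $1$ near $\partial R\cup\{z_1,z_2\}$. The closed form
\[
\alpha_\eta:=\Re(\omega+\eta)-d(\chi U_\eta)
\]
vanishes near the boundary and the slits, so it defines a form on $R_{h,t}\setminus\{a\}$. The $2$-form $d{*}\alpha_\eta$ is supported in $\operatorname{supp}d\chi$, and we extend it by zero at $a$. For $x=(h,\eta)$, let $u_{x,t}$ solve the Dirichlet problem
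\[
d{*}du_{x,t}=-d{*}\alpha_\eta\ \text{ on }R_{h,t},\qquad u_{x,t}=0\ \text{ on }\partial R_{h,t}.
\]
Then $\alpha_\eta+du_{x,t}$ is the real part of a meromorphic differential $\omega_{x,t}$. Its only pole is a simple pole at $a$ with residue $1$, and $\omega_{x,t}/\im$ is real along the boundary. When $h=0$ and $t=0$, we have $u_{x,t}=\chi U_\eta$ and $\omega_{x,t}=\omega+\eta$.

Since $df_h$ does not vanish on $\operatorname{supp}d\chi$, comparison with the superharmonic function $1-|f_h|^2$ gives
\[
|u_{x,t}|\leq C(1-|f_h|^2),
\]
uniformly for small $(x,t)$. Suppose that $x_n\to x$, and that either $t_n=t$ for all $n$ or $t_n\to t=0$. Near the boundary and near the slits, identify the surfaces by means of the maps $f_{h_n}$. By interior estimates and the reflection principle, a subsequence of $u_{x_n,t_n}$ converges with its derivatives, up to the boundary. When $t=0$, the convergence holds away from the two points to which the slits shrink; the limit is bounded, so these singularities are removable. In each case the limit solves the Dirichlet problem on $R_{h,t}$, and therefore equals $u_{x,t}$. It follows that
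\begin{equation}\label{eq:convergence}
\omega_{x_n,t_n}\to\omega_{x,t}\quad\text{uniformly near $Q$ and along the boundary.}
\end{equation}
In particular, $\omega_{x,t}$ is strictly positive for all sufficiently small $(x,t)$.

Finally, we choose $x$ so that $\omega_{x,t}$ is dual to $f_h$. Let $\Gamma_q$ be a small fixed circle about $q$, and define
\[
\Phi_t(x):=\left(\frac1{2\pi\im}\int_{\Gamma_q}\frac{v_q^j\,\omega_{x,t}}{f_h}\right)_{q,\ 0\leq j<m_q}\in\C^{d-1}.
\]
For small $h$, the zeros of $f_h$ are $a$ and $m_q$ points inside each $\Gamma_q$. Every function holomorphic on the closed disk bounded by $\Gamma_q$ is congruent modulo $f_h$ to a polynomial in $v_q$ of degree less than $m_q$. Hence, $\Phi_t(x)=0$ implies that $\omega_{x,t}/f_h$ is holomorphic away from $a$.

The function $u_{x,0}-\chi U_\eta$ is harmonic on $R_h$, and its boundary values $-U_\eta$ are $O(\|h\|^2)$. Thus, $\omega_{x,0}=\omega+\eta+O(\|h\|^2)$ on each $\Gamma_q$, and so
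\[
\Phi_0(x)=\Lambda(x)+O(\|x\|^2).
\]
By Lemma~\ref{lem:surjective}, $\Lambda$ restricts to an isomorphism $\Lambda_Y:Y\to\C^{d-1}$ on some subspace $Y$. For small $\delta>0$, we have $|\Phi_0-\Lambda|\leq\delta/2$ on the ball $\mathcal B:=\{x\in Y:|\Lambda(x)|\leq\delta\}$. By~\eqref{eq:convergence}, each $\Phi_t$ is continuous and $\Phi_t\to\Phi_0$ uniformly on $\mathcal B$. For small $t>0$, the map
\[
x\mapsto x-\Lambda_Y^{-1}\Phi_t(x)
\]
therefore sends $\mathcal B$ to itself. Brouwer's theorem gives $x\in\mathcal B$ with $\Phi_t(x)=0$. Then $\omega_{x,t}$ is a strictly positive differential dual to $f_h$. By~\eqref{eq:certificate}, $(R_{h,t},a)$ is regular of type $(p+1,r,d)$.
\end{proof}

\subsection{Realization of all degrees}

\begin{theorem}\label{thm:degrees}
Let $p\geq1$, $r\geq1$ and $\max\{r,2\}\leq d\leq2p+r$. Then there is a regular pair of type $(p,r,d)$.
\end{theorem}

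\begin{proof}
Set $e:=d-r+1$ and $p_0:=\lfloor e/2\rfloor$. Then $1\leq e\leq2p+1$, so $p_0\leq p$. Lemma~\ref{lem:base} gives a regular pair of type $(p_0,1,e)$ with a unique dual differential. If $r>1$, apply Proposition~\ref{prop:holes} with $s=r-1$. In either case, we obtain a regular pair of type $(p_0,r,d)$. Since $d\geq2$, we may apply Proposition~\ref{prop:handle} a further $p-p_0$ times.
\end{proof}

\end{document}
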